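# OSCILLATION IN THE BLOCK LENGTH AND THE TURING DEGREE OF ASYMPTOTIC BOUNDS FOR ERROR-CORRECTING CODES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A metric on a finite alphabet determines an *asymptotic bound*: the upper limit, over growing block lengths, of the best rate of a code with given relative distance. For the Hamming metric, Manin asked whether this function is computable, and Manin and Marcolli proposed to plot it with an oracle for Kolmogorov complexity.

We construct a finite metric alphabet, with all nonzero distances as close to 1 as one wishes, for which the best rate has no limit. We also show that computing the asymptotic bound from the metric has exactly the Turing degree $\mathbf 0''$, so that a complexity oracle does not suffice. Both statements hold for linear and for unstructured codes. As a consequence, the limit defining Shannon's reliability function of a discrete memoryless channel can fail to exist on a whole interval of rates.

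## Introduction

Two questions about the asymptotic bound $R=\alpha_q(\delta)$ of [Man1] come before any search for a formula. Do the best rates of codes of length $n$ converge to it, or is it approached only along special lengths? And can it be computed? The second question was raised in [Man2]. In [ManMar], an oracle for Kolmogorov complexity was used to draw successive approximations to the curve, without an estimate of the error at any finite stage.

Both questions make sense for every metric on the alphabet, extended additively to words (see [Da]). In this generality we answer both in the negative, and we find exactly which oracles compute the bound. The definitions and statements are collected in sec. 1.

The first question has a classical counterpart in information theory. The reliability function of a memoryless channel is defined in [ShGaBe] as an upper limit, and the existence of the true limit is recorded as unknown in [BoDe] and [ShHoTo]. We show that the limit need not exist, even when all transition probabilities are positive.

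The idea is as follows. Placing two codes side by side halves the relative distance, so a good code of one length need not help at another length. We design a metric for which every nearly optimal code conceals a system of permutations of its coordinates (sec. 2). The minimal distance forces these permutations to satisfy prescribed relations approximately, and to form essentially one connected piece. Kazhdan's property (T) then turns the approximate structure into an exact finite group (sec. 3). Thus long good codes exist precisely when a certain finitely presented group has large finite quotients. Finally, these quotients can be programmed (sec. 4).

The passage to an exact finite group is due to Kun and Thom [KuTh], building on [Ku]; we prove the effective variant that we need. Undecidability results on finite quotients were obtained in [BrWi] and [BELS], and on optimization over permutations in [BCLV] and [BCV]. We do not use them. Alon and Lubetzky [AlLu] showed that zero-error rates can behave irregularly over long initial ranges of lengths, but those rates always converge. Boche and Deppe [BoDe] proved a non-computability theorem for the reliability function of channels with computable real entries, in a model where the algorithm must also determine the relevant interval of rates. Our obstruction concerns rational data and persists in the presence of a halting oracle.

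Our alphabets are very large. For the Hamming metric itself both questions remain open.

## 1. Asymptotic bounds without a limit

**1.1. Weighted alphabets.** Let $A$ be a vector space over $\mathbf F_2$ with $q\ge2$ elements. A *weight* is a function $w:A\to\mathbf Q$ with $w(0)=0$ and $1/2\le w(a)\le1$ for $a\ne0$. It defines the translation invariant metric
$$d_w(x,y)=\sum_{i=1}^n w(x_i-y_i)$$
on $A^n$. The choice $w(a)=1$ for all $a\neq0$ gives the Hamming metric.

A *code* is a subset $C\subset A^n$ with at least two words. It is *linear* if it is an $\mathbf F_2$-subspace. Put
$$R(C)=\frac{\log_q|C|}{n},\qquad \delta(C)=\frac1n\min_{x\ne y\in C}d_w(x,y).$$
Let $\alpha_{w,n}(\delta)$ be the largest rate of a code of length $n$ with $\delta(C)\ge\delta$, or $0$ if there is none. The *asymptotic bound* is
$$\alpha_w(\delta)=\limsup_{n\to\infty}\alpha_{w,n}(\delta).$$
Using only linear codes, we define $\alpha_{w,n}^{lin}$ and $\alpha_w^{lin}$.

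A *window* consists of $(A,w)$ and rational numbers $0<R_-<R_+\le1$, $0<\delta_-<\delta_+$. Relative to a window, a length $n$ is

- *good* if some linear code of length $n$ has $R(C)\ge R_+$ and $\delta(C)\ge\delta_+$;
- *bad* if no code of length $n$, linear or not, has $R(C)\ge R_-$ and $\delta(C)\ge\delta_-$.

Both properties are decidable. We write $W_e$ for the $e$-th recursively enumerable set. Throughout, $0<\eta\le1/2$ is an arbitrary fixed rational number. All weights that we construct satisfy $1-\eta\le w(a)\le1$ for $a\ne0$.

**1.2. Theorem.** *There is an algorithm that assigns to each $e$ a window with the following properties.*

*(i) If $W_e$ is infinite, then infinitely many lengths are good.*

*(ii) If $W_e$ is finite, then all sufficiently large lengths are bad.*

The proof occupies sec. 2–4. We first draw the consequences.

**1.3. Corollary.** *There is a window with infinitely many good and infinitely many bad lengths. Hence, for every $\delta\in[\delta_-,\delta_+]$,*
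$$\liminf_{n}\alpha_{w,n}(\delta)\le R_-<R_+\le\limsup_n\alpha^{lin}_{w,n}(\delta),$$
*and neither $\alpha_{w,n}(\delta)$ nor $\alpha_{w,n}^{lin}(\delta)$ converges. Given a computable function $f(n)\ge n$, one can moreover arrange that for infinitely many $n$ all lengths in $[n,f(n)]$ are bad.*

**Proof.** Kleene's recursion theorem (see [So]) provides an $e$ such that
$$W_e=\{n\mid \text{all lengths in }[n,f(n)]\text{ are bad for the window assigned to }e\}.$$
If $W_e$ were finite, it would be cofinite by 1.2(ii). So it is infinite, and 1.2(i) applies. ∎

**1.4. Corollary.** *Consider the task of computing $\alpha_w(\delta)$ within $1/M$, given $A,w,M$ and a rational $\delta$. An oracle suffices for this task if and only if it computes $\mathbf 0''$. The same holds for $\alpha_w^{lin}$. In particular, neither the halting problem nor a list of all codes in the order of their Kolmogorov complexity suffices.*

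**Proof.** By Theorem 1.2, either bound at $\delta_+$ is at least $R_+$ when $W_e$ is infinite, and at most $R_-$ otherwise. The set of $e$ with infinite $W_e$ is $\Pi_2$-complete, so it has degree $\mathbf 0''$ ([So]).

Conversely, the assertion "$\alpha_{w,n}(\delta)\ge j/M$ for infinitely many $n$" is $\Pi_2$. The largest integer $j$ for which it holds gives the required approximation, and likewise for linear codes. Finally, Kolmogorov complexity and the order it defines are computable from $\mathbf 0'$. ∎

**1.5. Channels.** Let $\mathsf W(\cdot|a)$ be a discrete memoryless channel. Consider the least average error probability of a block code of length $n$ with $\lceil2^{nR}\rceil$ messages, and write it as $2^{-nE_n(R)}$. The *reliability function* is $E(R)=\limsup_nE_n(R)$.

**1.6. Theorem.** *For every $M>0$ there is a channel with positive rational transition probabilities such that, on a nondegenerate interval of positive rates,*
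$$\limsup_nE_n(R)-\liminf_nE_n(R)\ge M.$$
*Moreover, an oracle that approximates $E(R)$ within $M$, for all such channels and rational rates, computes $\mathbf 0''$.*

**Proof.** Take a window and an integer $T\ge2\log_2q$ such that $Tw$ is integer valued. The inputs of the channel are the letters of $A$, and the outputs are the subsets of $A$ with one or two elements. On input $a$, produce $\{a,b\}$ with probability $2^{-Tw(a-b)}$ for each $b\neq a$, and $\{a\}$ otherwise. For $a\ne b$, both sums
$$\sum_o\min(\mathsf W(o|a),\mathsf W(o|b)),\qquad \sum_o\sqrt{\mathsf W(o|a)\mathsf W(o|b)}$$
equal $2^{-Tw(a-b)}$. Perturb the channel to a positive rational one, changing these sums by a factor of at most 2.

Consider an encoding of $Q$ messages with minimal distance $d\ge0$, where $2\le Q\le q^n$. Under optimal decoding its error probability lies between $Q^{-1}2^{-n-Td}$ and $Q\,2^{n-Td}$. The lower bound comes from the first sum and a closest pair of words. The upper bound comes from the second sum and the union bound.

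Let $R/\log_2q\in[R_-,R_+]$. It follows that
$$E_n(R)\ge T\delta_+-1-\log_2q\quad(n\text{ good}),\qquad E_n(R)\le T\delta_-+1+\log_2q\quad(n\text{ bad}).$$
Take $T$ large, and apply Corollary 1.3 and Theorem 1.2. ∎

**1.7. Comments.** Corollary 1.3 concerns one fixed alphabet. Corollary 1.4 concerns algorithms that receive the weight as input; we do not exhibit a single weight whose bound is a non-computable function.

There is, however, a statement about single weights. For any arithmetically sound, recursively axiomatized theory there is a window with $\alpha_w(\delta_+)\ge R_+$ for which the theory does not even prove $\alpha_w(\delta_+)>R_-$. Otherwise a search through proofs would enumerate the $e$ with infinite $W_e$.

## 2. Nearly optimal codes and permutations

**2.1. Wirings.** Fix $k\ge1$ and the set of *types* $\mathcal T=\{1,2,3\}\times\{0,\dots,k\}$. The set of *positions* is $\Omega=[n]\times\mathcal T$, of cardinality $N=3(k+1)n$. The sets $X_a=[n]\times\{(a,0)\}$ are called *tracks*. Put $X=X_1\cup X_2\cup X_3$ and $Y=\Omega\setminus X$.

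A *wiring* is a family of permutations $\sigma_{a,j}$ of $[n]$ with $\sigma_{a,0}=\mathrm{id}$. We regard it as the map
$$\sigma:\Omega\to X,\qquad (i,a,j)\mapsto(\sigma_{a,j}(i),a,0).$$
For $g:\{0,1\}^{\mathcal T}\to\mathbf Q$ and $B\subset\Omega$, put
$$G(B)=\frac1n\sum_{i=1}^n g(\mathbf 1_B(i,\cdot)),\qquad v_n(g)=\max_\sigma\ \min_{S\subset X,\ |S|=n}G(\sigma^{-1}S).$$

**2.2. Theorem.** *Given $g$ and rational numbers $v_-<v_+$, one can compute a window such that, for all sufficiently large $n$, the length $n$ is good if $v_n(g)\ge v_+$, and bad if $v_n(g)<v_-$.*

The intended code is nearly MDS on $X$, and copies its symbols to $Y$ along a wiring. Most of the proof consists in showing that no other code does appreciably better.

**2.3. Preparations.** Add to $g$ a large multiple of the sum of its arguments, subtract a constant, and rescale. Since $|\sigma^{-1}S|=(k+1)n$, the numbers $v_n(g)$ undergo one increasing affine transformation, which we also apply to $v_\pm$. So we may assume that $g$ is nondecreasing, $g(0,\dots,0)=0$ and $g(1,\dots,1)=1$. As the multiple grows, the new $v_\pm$ tend to $1/3$, so we may also assume $0<v_-<v_+<1$. Choose rational numbers $v_-<v'<v''<v_+$.

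Define
$$K_{a,j}=(k+1)^{3k+1}+(k+1)^{(a-1)k+j-1}\quad(j\ge1),\qquad K_{a,0}=\sum_{j=1}^kK_{a,j}.\tag{2.1}$$
This is the only way to write $K_{a,0}$ as a sum of numbers $K_{a',j}$ with $j\geq1$, even if repetitions are allowed. Indeed, comparison of sizes shows that there must be exactly $k$ terms, and the digits in base $k+1$ then identify them. Give a position of type $(a,j)$ the *mass* $K_{a,j}$, and let $K(B)$ be the total mass of $B$. Then $K(X)=K(Y)$.

In this section the constants in $O(\cdot)$ are computable functions of $k$. We choose a small rational $\beta>0$, put $\varepsilon=\beta^3$, and then choose a large integer $m$. Both choices are effective and independent of $n$. Finally, $n$ is taken sufficiently large. Put $V=\mathbf F_2^m$ and $D=m^{10}$. A value of a random variable is *heavy* if its probability exceeds $1/D$.

**2.4. Lemma.** *One can compute $h:V\to\{0,1\}$ with $h(0)=0$ such that:*

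*(i) any two subsets of $V$ of size at least $D$ contain elements $p$ and $p'$, respectively, with $h(p-p')=1$;*

*(ii) any two independent random elements $p,p'$ of $V$ satisfy*
$$\mathbf E\,h(p-p')\le\varepsilon+\Pr[p\text{ is heavy}]+\Pr[p'\text{ is heavy}].$$

**Proof.** Put $t=m^2$. Call a tuple $(p_1,\dots,p_t,p_1',\dots,p_t')$ *generic* if the $t^2$ differences $p_i-p'_j$ are distinct and nonzero. Choose the values of $h$ off zero independently, with mean $\varepsilon/4$. For a generic tuple, the average of $h(p_i-p_j')$ falls outside $[\varepsilon/8,\varepsilon/2]$ with probability at most $2\exp(-\varepsilon^2m^4/32)$. There are at most $2^{2m^3}$ tuples. Hence for some $h$ all these averages lie in the interval, and we find it by search.

Let $p,p'$ be independent, with all atoms at most $2/D$, and take $t$ independent samples of each. Every equation violating genericity contains some sample exactly once. So the tuple fails to be generic with probability at most $2t^4/D=2/m^2$. Therefore $0<\mathbf E\,h(p-p')\le\varepsilon$.

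This gives (i). For (ii), the non-heavy part of any distribution is dominated by a probability measure with atoms at most $1/D+2^{-m}\le2/D$. ∎

**2.5. The window, and good lengths.** For $z\in V^\Omega$ put
$$U(z)=|X\cap\operatorname{supp}z|+\beta n\,G(\operatorname{supp}z)+\frac1\beta\Big(\sum_{y\in Y}K(y)h(z_y)-\sum_{x\in X}K(x)h(z_x)\Big).\tag{2.2}$$
Viewing $z$ as a word of length $n$ over $V^{\mathcal T}$, we have $U(z)=\sum_iu(z_i)$, where $u$ does not depend on $n$ and $u(0)=0$.

Choose a rational $\eta'>0$ with $\eta'|u|\le\eta/2$, and an integer $L\ge3/(\eta'\varepsilon)$. Let $A=V^{\mathcal T}\times V^L$; we call the second component of a letter its *tag*. Define
$$w(a,s)=1-\eta/2+\eta'u(a)\quad\text{for }(a,s)\ne0,$$
$$R_-=\frac{2-\varepsilon}{|\mathcal T|+L},\qquad R_+=\frac2{|\mathcal T|+L},$$
$$\delta_-=1-\eta/2+\eta'(1+\beta v'),\qquad\delta_+=1-\eta/2+\eta'(1+\beta v'').$$

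Suppose that a wiring $\sigma$ witnesses $v_n(g)\ge v_+$. There is a linear map $\mathbf F_2^{2mn}\to V^X$ under which every nonzero vector has more than $(1-\varepsilon)n$ nonzero coordinates. Indeed, a random map fails with probability at most $2^{2mn+3n-(2+\varepsilon)mn}<1$. Similarly, there is a linear map $\mathbf F_2^{2mn}\to(V^L)^n$ under which every nonzero vector has fewer than $3n/L$ zero coordinates, because $2^{2mn+n-3mn}<1$.

Use the first map to fill $X$, put $z_y=z_{\sigma(y)}$ for $y\in Y$, and use the second map for the tags. This is a linear code of rate $R_+$. On it the bracket in (2.2) vanishes, by (2.1). Since $g$ is nondecreasing with values in $[0,1]$, every nonzero word has $U(z)\ge(1+\beta v_+-O(\varepsilon))n$. Its weight is therefore at least
$$(1-\eta/2)n+\eta'U(z)-3n/L\ge\delta_+n.$$
So $n$ is good.

**2.6. Information in a word.** Now suppose that $n$ is not bad. We must prove $v_n(g)\ge v_-$. The inequality $w(a,s)\le1-\eta/2+\eta'u(a)$ holds for all letters, including zero. Hence discarding the tags of a code that witnesses our assumption is injective. It yields $C\subset V^\Omega$ with
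$$|C|\ge2^{(2-\varepsilon)mn},\qquad U(z-z')\ge(1+\beta v')n\quad\text{for }z\ne z'\in C.\tag{2.3}$$
For $z\in C$ and $B\subset\Omega$, the *$B$-fiber* of $z$ is the set of words of $C$ agreeing with $z$ on $B$. Let $n_B(z)$ be its size, and put
$$r_z(B)=\frac1m\log_2\frac{|C|}{n_B(z)}.$$
This function is nondecreasing in $B$, and $r_z(\emptyset)=0$.

**2.7. Lemma.** *If $r_z(B)\le(2-2\varepsilon)n$, then*
$$|X\setminus B|+\beta n\,G(\Omega\setminus B)\ge(1+\beta v'-O(\beta^2))n.$$

**Proof.** We pass to a spread subfamily, as in [ALWZ]. The $B$-fiber of $z$ has at least $2^{\varepsilon mn}$ words. Consider its subsets $C'$ obtained by prescribing the values on a set $I$ of positions, and choose $I$ and $C'$ maximizing $|C'|D^{|I|}$. Then $|C'|\ge2^{\varepsilon mn}D^{-N}\ge1/\varepsilon$. By maximality, a uniform word of $C'$ has no heavy values at positions outside $I$.

Take independent uniform $z',z''\in C'$. By Lemma 2.4(ii), $h(z'_x-z''_x)$ has mean at most $\varepsilon$ at every position $x$. The support of $z'-z''$ avoids $B$. Thus
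$$\mathbf E\,U(z'-z'')\le|X\setminus B|+\beta n\,G(\Omega\setminus B)+O(\varepsilon n/\beta).$$
By (2.3), the left side is at least $(1-\varepsilon)(1+\beta v')n$. ∎

**2.8. Lemma.** *At least half of the words $z\in C$ satisfy the following inequalities for all $B,B'\subset\Omega$ and all $J\subset X$ with $|J|\le2n$:*
$$r_z(B\cup B')\le r_z(B)+|B'|+\varepsilon n,\tag{2.4}$$
$$r_z(B\cup B')+r_z(B\cap B')\le r_z(B)+r_z(B')+\varepsilon n,\tag{2.5}$$
$$r_z(J)\ge|J|-3\beta n.\tag{2.6}$$

We call such words *typical*. The first two inequalities are analogues of the basic inequalities for Kolmogorov complexity; cf. [HRSV].

**Proof.** Summing over the restrictions to $B\cup B'$, we get for uniform $z$
$$\mathbf E\,\frac{n_B}{n_{B\cup B'}}\le2^{m|B'|},\qquad \mathbf E\,\frac{n_Bn_{B'}}{n_{B\cup B'}n_{B\cap B'}}\le1.$$
By Markov's inequality, some instance of (2.4) or (2.5) fails with probability at most $2\cdot4^N2^{-\varepsilon mn}\le1/2$.

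To deduce (2.6), extend $J$ to $J^+\subset X$ of size $\lceil(2+2\beta)n\rceil$. Since $|X\setminus J^+|+\beta n\le(1-\beta)n$, Lemma 2.7 gives $r_z(J^+)>(2-2\varepsilon)n$. Now apply (2.4) to $J$ and $J^+\setminus J$. ∎

The next lemma is the main step. It says that symbols on $X$ determine an almost equal mass of symbols on $Y$. Put $K_*=\max K_{a,j}$ and $c=4K_*+5$.

**2.9. Lemma.** *There is a typical word $z$ with the following property. For all $B\subset Y$ and $J\subset X$ with $|J|\le n$, there is $F\subset Y\setminus B$ such that*
$$r_z(B\cup J\cup F)\le r_z(B\cup J)+\varepsilon n,\qquad K(F)\ge K(J)-c\,(r_z(B)+\beta n).$$

**Proof.** Put $\lambda=\varepsilon/(3k)$. Choose $F_z(B,J)\subset Y\setminus B$ minimizing $r_z(B\cup J\cup F)-\lambda|F|$. Comparison with $F=\emptyset$ gives the first inequality.

Suppose that each typical word violates the second inequality for some $(B,J)$. There are at most $3^N$ triples $(B,J,F)$. So, with $\vartheta=4^{-N}$, there is a set $Z$ of at least $2\vartheta|C|$ typical words that violate it with the same $B$, $J$ and $F=F_z(B,J)$. Put $E=B\cup J\cup F$ and $Y'=Y\setminus E$. By minimality,
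$$r_z(E\cup I)\ge r_z(E)+\lambda|I|\qquad(z\in Z,\ I\subset Y').\tag{2.7}$$

Remove from $Z$ its intersection with each $E$-fiber in which it has density less than $\vartheta$. At least $\vartheta|C|$ words remain. Then restrict $Z$ to one $B$-fiber in which it has density at least $\vartheta$. Now $r_z(B)$ has a constant value $\varrho$ on $Z$, and $Z$ has density at least $\vartheta$ in every $E$-fiber that it meets.

The assumed violation implies $|J|>\varrho+4\beta n$. By (2.6), the set $P$ of restrictions to $J$ of words of $Z$ satisfies
$$|P|\ge\vartheta\,2^{m(|J|-\varrho-3\beta n)}.$$

*Making $h=1$ on most of $J$.* Order $J$ and view $P$ as a tree of prefixes. Process the levels from last to first. At each level, divide the nodes into those with at least $D$ children and those with fewer, and keep the class carrying more leaves. This deletes whole subtrees, so it does not disturb the levels already processed.

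At the end we have a set $I_0\subset J$ of levels at which every surviving node has at least $D$ children, and
$$2^{-|J|}|P|\le2^{m|I_0|}D^{|J|}.$$
Since $m$ is large, $|I_0|\ge|J|-\varrho-4\beta n>0$. Descend the tree along two paths at once, using Lemma 2.4(i) at each level in $I_0$. We obtain $z^1,z^2\in Z$ with $h(z^1_x-z^2_x)=1$ for all $x\in I_0$.

*Making $h=0$ on most of $Y'$.* Choose $z',z''$ independently and uniformly from the intersections of $Z$ with the $E$-fibers of $z^1,z^2$. These words are distinct and agree on $B$. By (2.7), any prescribed values on $I\subset Y'$ are taken by $z'$ with probability at most $\vartheta^{-1}2^{-\lambda m|I|}$.

Each position has at most $D$ heavy values. So the probability that $z'$ takes heavy values at $s=\lceil\varepsilon n\rceil$ or more positions of $Y'$ is at most
$$2^ND^s\vartheta^{-1}2^{-\lambda ms}\le\varepsilon.$$
The same holds for $z''$. Lemma 2.4(ii) gives $\mathbf E\sum_{y\in Y'}h(z'_y-z''_y)=O(\varepsilon n)$.

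The first two terms of (2.2) add up to at most $4n$. Therefore
$$0\le\beta\,\mathbf E\,U(z'-z'')\le4\beta n+K(F)+O(\varepsilon n)-K(J)+K_*(\varrho+4\beta n).$$
This implies the inequality that was assumed to fail. ∎

Fix this word $z$ and write $r=r_z$.

**2.10. Lemma.** *If $B\subset Y$ and $r(B)\le sn$, where $\beta\le s\le1$, then $K(B)=O(s^{1/8}n)$.*

**Proof.** For any $s\ge\beta$, let $\nu(s)n$ be the largest mass of a set $B\subset Y$ with $r(B)\le sn$. Take an extremal $B$, and apply Lemma 2.9 with $J=X_a$. We get sets $F_a\subset Y\setminus B$ with
$$K(F_a)\ge K(X_a)-O(sn),\qquad r(B\cup X_a\cup F_a)\le(s+1+2\varepsilon)n.$$
For $a\ne a'$, inequalities (2.5) and (2.6) give
$$r\big(B\cup(F_a\cap F_{a'})\big)\le(2s+3\beta+5\varepsilon)n\le6sn.$$
Hence $K(F_a\cap F_{a'})\le(\nu(6s)-\nu(s))n$. By inclusion–exclusion,
$$K(Y)-\nu(s)n\ge K(F_1\cup F_2\cup F_3)\ge K(X)-O(sn)-3(\nu(6s)-\nu(s))n.$$
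Thus $\nu(s)\le\frac34\nu(6s)+O(s)$. Since $\nu=O(1)$, iterating $j$ times gives $\nu(s)=O((3/4)^j+6^js)$. Take $j=\lfloor\log_8(1/s)\rfloor$ and note that $\log_8(4/3)>1/8$. ∎

**2.11. End of the proof of Theorem 2.2.** Put $\xi=\beta^{1/8}$, and write $B\approx B'$ if $|B\triangle B'|=O(\xi n)$.

*An approximate Boolean homomorphism.* For $J$ contained in one track, let $F(J)$ be the set given by Lemma 2.9 with $B=\emptyset$. Then
$$r(J\cup F(J))\le|J|+2\varepsilon n,\qquad K(F(J))\ge K(J)-O(\beta n).\tag{2.8}$$
If $J,J'$ are two disjoint such sets, (2.5) and (2.6) give $r(F(J)\cap F(J'))\le4\beta n$. So $F(J)\cap F(J')\approx\emptyset$ by Lemma 2.10.

Partition $X$ into at most twelve sets $J_i$, each inside a track. The sets $F(J_i)$ are almost disjoint, and their masses add up to at least $K(Y)-O(\beta n)$. Consequently $\bigcup F(J_i)\approx Y$ and $K(F(J_i))=K(J_i)+O(\xi n)$. If $J$ is a union of some $J_i$ within one track, then $F(J)$ is almost disjoint from all the remaining $F(J_i)$. Comparing masses gives $F(J)\approx\bigcup_{J_i\subset J}F(J_i)$.

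For arbitrary $J\subset X$ put $\Phi(J)=\bigcup_aF(J\cap X_a)$. Apply the preceding paragraph to the partition generated by two sets $J,J'$ and the tracks. Uniformly in $J,J'$, we get
$$\Phi(J\triangle J')\approx\Phi(J)\triangle\Phi(J'),\qquad\Phi(J\cap J')\approx\Phi(J)\cap\Phi(J'),\qquad\Phi(X)\approx Y,\tag{2.9}$$
$$K(\Phi(J))=K(J)+O(\xi n),\qquad r(J\cup\Phi(J))\le|J|+8\varepsilon n.\tag{2.10}$$
The last inequality follows from (2.8) and (2.5).

*The wiring.* Identify subsets of $X$ with vectors over $\mathbf F_2$. By the linearity test ([BCHKS]), any $f:\mathbf F_2^X\to\mathbf F_2$ differs from some linear form on a fraction of points at most $\Pr[f(J\triangle J')\ne f(J)+f(J')]$. Apply this, for each $y\in Y$, to the indicator of $y\in\Phi(J)$. We obtain a linear map
$$\Psi(J)=\{y\mid |J\cap A_y|\text{ is odd}\},\qquad A_y\subset X,$$
such that $|\Psi(J)\triangle\Phi(J)|$ has average $O(\xi n)$. Writing $J=J'\triangle(J\triangle J')$ and averaging over $J'$, we get $\Psi(J)\approx\Phi(J)$ for *every* $J$. So $\Psi$ also satisfies (2.9).

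Since $\Psi(X)\approx Y$, only $O(\xi n)$ of the sets $A_y$ are empty. If $|A_y|\ge2$, then
$$|J\cap J'\cap A_y|+|J\cap A_y|\,|J'\cap A_y|\pmod 2$$
is a nonzero bilinear form, so it equals 1 on at least a quarter of all pairs. The second relation in (2.9) shows that there are only $O(\xi n)$ such $y$. Thus there is a map $\pi:Y\to X$ with $\Phi(J)\approx\pi^{-1}J$ for all $J$.

Apply (2.10) to the set of $x$ with $K(\pi^{-1}x)>K(x)$, and to the set with the opposite strict inequality. Masses are integers, so both sets have size $O(\xi n)$. For every other $x\in X_a$, the uniqueness in (2.1) shows that $\pi^{-1}x$ consists of exactly one position of each type $(a,j)$, $j\ge1$. Completing partial bijections to permutations, we get a wiring $\sigma$ with
$$J\cup\Phi(J)\approx\sigma^{-1}J\qquad\text{for all }J\subset X.$$

*Its value.* Let $S\subset X$ have size $n$. Choose $J\subset X\setminus S$ of size $\lfloor(2-10\varepsilon)n\rfloor$, and put $B=J\cup\Phi(J)$. By (2.10), Lemma 2.7 applies to $B$. Here $|X\setminus B|=n+O(\varepsilon n)$ and $\Omega\setminus B\approx\sigma^{-1}S$. Subtracting $n$ and dividing by $\beta n$, we find
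$$G(\sigma^{-1}S)\ge v'-O(\xi)\ge v_-$$
for small $\beta$. Hence $v_n(g)\ge v_-$. ∎

## 3. Permutations and finite quotients of Kazhdan groups

**3.1. A certificate for property (T).** Let $\Lambda$ be a group with property (T), given by a finite presentation. Let $\Sigma$ consist of the generators and their formal inverses, and let $\mathbb F$ be the corresponding free group. In $\mathbf Q[\mathbb F]$ put
$$P=\frac12+\frac1{2|\Sigma|}\sum_{s\in\Sigma}s,\qquad\Delta=1-P.$$
Ozawa's theorem [Oz] says that, for some rational $0<\kappa<1$, the image of $\Delta^2-\kappa\Delta$ in $\mathbf Q[\Lambda]$ is a positive rational combination of hermitian squares. So in $\mathbf Q[\mathbb F]$ there is an identity
$$\Delta^2-\kappa\Delta=\sum_ic_i\,\xi_i^*\xi_i+\sum_jc'_j\,u_j(r_j-1)u_j',\tag{3.1}$$
where $c_i>0$, $u_j,u'_j\in\mathbb F$, and the $r_j$ are relators. We find one by search. Put $\theta=1/400$ and choose $\ell\ge1$ with $8(1-\kappa)^{2\ell}\le\theta/4$.

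Let $\mu$ be the uniform probability measure on $[n]$, and $\|\cdot\|$ the norm of $L^2(\mu)$. A *$\zeta$-model* of size $n$ is a pair of actions $\lambda,\rho$ of $\mathbb F$ on $[n]$ such that:

(a) in each action, each relator moves at most $\zeta n$ points, and so does each commutator $[\lambda_s,\rho_{s'}]$ with $s,s'\in\Sigma$;

(b) in each action, $\|P^\ell\mathbf 1_Z-\mu(Z)\|^2\le\theta$ for every $Z\subset[n]$.

**3.2. Proposition.** *One can compute $\zeta>0$ such that, whenever there is a $\zeta$-model of size $n$, the group $\Lambda$ has a finite quotient of order at least $n/2$.*

**Proof.** The first two steps follow the strategy of [KuTh]. For real $n\times n$ matrices put
$$\langle M,M'\rangle=\frac1n\sum M_{ij}M'_{ij},\qquad\|M\|_1=\frac1n\sum|M_{ij}|.$$
Let $\mathbb F$ act on matrices by conjugation through $\lambda$. Then $0\le\Delta\le1$ as an operator. Define
$$\mathcal E(M)=\langle\Delta M,M\rangle=\frac1{4|\Sigma|}\sum_s\|s\cdot M-M\|^2.$$
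We identify partial bijections of $[n]$ with their matrices. For these, each squared norm in the last sum equals the corresponding norm $\|\cdot\|_1$. Consequently, both the composition $ff'$ and the entrywise product $f\wedge f'$ have energy $\mathcal E$ at most $\mathcal E(f)+\mathcal E(f')$. Put
$$\gamma=\min\big(\theta/(4\ell),\ \theta\kappa^2/144\big).$$

*Step 1. If $\zeta$ is small, then for every partial bijection $f$ with $\mathcal E(f)\le2\gamma$ there is a partial bijection $f'$ with $\mathcal E(f')\le\gamma$ and $\|f-f'\|_1\le\theta$.*

Let $M$ be nonnegative, with all row and column sums at most 1. This class of matrices is preserved by $\mathbb F$ and by $P$. By (a), $\|r\cdot M-M\|_1\le4\zeta$ for each relator $r$. So (3.1) gives
$$\|\Delta M\|^2\ge\kappa\mathcal E(M)-c_0\zeta,\qquad c_0=4\sum|c_j'|.$$
Hence $\mathcal E(PM)\le\mathcal E(M)-\|\Delta M\|^2\le(1-\kappa)\mathcal E(M)+c_0\zeta$. For $F=P^tf$ we deduce
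$$\mathcal E(F)\le2\gamma(1-\kappa)^t+\frac{c_0\zeta}{\kappa},\qquad\|F-f\|\le\sum_{j<t}\mathcal E(P^jf)^{1/2}\le\frac{2\sqrt{2\gamma}}\kappa+t\sqrt{\frac{c_0\zeta}\kappa}.$$
Choose $t$, and then $\zeta$, so that these bounds imply $3\mathcal E(F)^{1/2}\le\gamma$ and $\|F-f\|\le3\sqrt\gamma/\kappa$.

Take $\tau$ uniform in $[1/2,3/4]$, and let $f'$ be the indicator of the entries of $F$ exceeding $\tau$. It is a partial bijection, and $\|f'-f\|_1\le16\|F-f\|^2\le\theta$. There are at most $2n$ places where $F$ or $s\cdot F$ exceeds $1/2$. By Cauchy–Schwarz,
$$\mathbf E\|s\cdot f'-f'\|_1\le4\sqrt2\,\|s\cdot F-F\|.$$
Thus $\mathbf E\,\mathcal E(f')\le3\mathcal E(F)^{1/2}\le\gamma$, and some $\tau$ works.

*Step 2. A finite group.* Let $\mathcal E(f)\le2\gamma$, and let $Z$ be the domain of $f$. Taking column sums gives $\langle\Delta\mathbf 1_Z,\mathbf 1_Z\rangle\le\mathcal E(f)$. Since $1-P^{2\ell}\le2\ell\Delta$, condition (b) gives $\mu(Z)(1-\mu(Z))\le\theta+4\ell\gamma\le2\theta$. Therefore
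$$\|f\|_1\le4\theta\quad\text{or}\quad\|f\|_1\ge1-4\theta.\tag{3.2}$$

Let $\mathcal A$ be the set of partial bijections with $\mathcal E(f)\le\gamma$ and $\|f\|_1\ge1/2$. For $f,f'\in\mathcal A$, apply (3.2) to $f$, $f'$ and $f\wedge f'$. We see that $\|f-f'\|_1$ is either at most $8\theta$ or at least $2-16\theta$. So being at distance less than 1 is an equivalence relation on $\mathcal A$.

Define the product of two classes by composing representatives and applying Step 1. The result lies in $\mathcal A$. Different choices give results at distance at most $18\theta$, so the product is well defined. The two bracketings of a triple product give results at distance at most $4\theta$, so it is associative. The identity matrix gives a unit, and transposition gives inverses. The classes thus form a finite group.

Decrease $\zeta$ so that $\rho_\omega\in\mathcal A$ for every word $\omega$ whose length is at most $\ell$ or at most that of the longest relator. This is possible because $\mathcal E(\rho_\omega)\le\zeta|\omega|/2$. For such words, the class of $\rho_\omega$ is the product of the classes of its letters. By (a), relators have trivial class. So $\rho$ defines a homomorphism from $\Lambda$ to our finite group. Let $H$ be its image.

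*Step 3. The order of $H$.* Extend a representative of each $h\in H$ to a permutation $f_h$. This changes it by at most $4\theta$. Hence
$$\|f_h\rho_\omega-f_{h\omega}\|_1\le17\theta\qquad(|\omega|\le\ell).$$
Let $N_i$ be the set of pairs $(j,t)$ with $1\le t\le\#\{h\mid f_h(i)=j\}$. Then $|N_i|=|H|$, and the average over $i$ of $|N_i\triangle N_{\rho_\omega i}|$ is at most $17\theta|H|$.

As in [Bro], order all pairs at random, and let $\psi(i)$ be the first element of $N_i$. The probability that $\psi(i)\ne\psi(i')$ is at most $|N_i\triangle N_{i'}|/|H|$. So for some order we have $\psi(i)\ne\psi(\rho_\omega i)$ with probability at most $17\theta$, when $i$ is uniform and $\omega$ has the law $P^\ell$.

Each fiber of $\psi$ has at most $|H|$ points. If $|H|<n/2$, some union $Z$ of fibers has $1/4\le\mu(Z)\le3/4$. Condition (b) for $\rho$ then gives
$$\mu(Z)-17\theta\le\langle P^\ell\mathbf 1_Z,\mathbf 1_Z\rangle\le\mu(Z)^2+\sqrt\theta.$$
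This is impossible, since $17\theta+\sqrt\theta<3/16$. ∎

**3.3. Proposition.** *Given a rational $\zeta>0$, one can compute a function $g$ as in 2.1 such that:*

*(i) if $\Lambda$ has a quotient of order $n$, then $v_n(g)\ge-\theta/4$;*

*(ii) if $n$ is sufficiently large and $v_n(g)\ge-\theta/2$, then there is a $\zeta$-model of size $n$.*

**Proof.** Use two copies of $\Sigma$ as letters. Let $\mathcal R$ consist of both copies of the relators, the words $ss^{-1}$, and the commutators of letters from different copies. Identify $\{0,\dots,k\}$ with the set of all words of length at most $\ell'$, where $\ell'\ge\ell$ is large enough to include $\mathcal R$. The index $0$ corresponds to the empty word.

Denote the arguments of $g$ by $t_{a,\omega}$. Let $b_1,\dots,b_T$ be the list of all expressions
$$t_{a,s}\,t_{a',\omega s}-t_{a,\emptyset}\,t_{a',\omega}\quad(a\ne a',\ s\text{ a letter},\ |\omega|<\ell'),\qquad t_{1,\emptyset}(t_{2,r}-t_{2,\emptyset})\quad(r\in\mathcal R).$$
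Let $p^1,p^2$ be the distribution $P^\ell$ written in the first and in the second copy of $\Sigma$. For a large integer $M$ put
$$g=M\sum_{\nu=1}^T3^\nu b_\nu-\sum_{j=1}^2\Big(\sum_\omega p^j_\omega\,(t_{1,\omega}+t_{2,\omega}+t_{3,\omega}-1)\Big)^2.\tag{3.3}$$
For $S\subset X$, let $S_a:[n]\to\{0,1\}$ be its indicator on the track $X_a$.

(i) Identify $[n]$ with the quotient. Let $\sigma_{a,\omega}$ be given by the action of $\Lambda\times\Lambda$ by left and right translations. Then each $b_\nu$ sums to zero over $i$. If $|S|=n$, the function $f=S_1+S_2+S_3-1$ has mean zero and $\|f\|^2\le4$. Both actions are transitive, so (3.1) gives $\|P^\ell f\|\le(1-\kappa)^\ell\|f\|$ for each of them. The claim follows from the choice of $\ell$.

(ii) Fix an optimal wiring. Changing one element of $S$ changes $nG(\sigma^{-1}S)$ by an amount bounded independently of $n$. So every random set with $\mathbf E\big||S|-n\big|=O(\sqrt n)$ satisfies
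$$\mathbf E\,G(\sigma^{-1}S)\ge-\theta/2-o(1).\tag{3.4}$$
In the rest of the proof, constants in $O(\cdot)$ are computable and independent of $M$ and $n$.

After a change of variable, the sum of $b_\nu$ over $i$ has the form
$$\sum_iS_a(i)\big(S_{a'}(\varphi i)-S_{a'}(\varphi'i)\big).$$
Here the *compared* permutations $(\varphi,\varphi')$ are $(\sigma_{a',\omega s}\sigma_{a,s}^{-1},\ \sigma_{a',\omega})$ or $(\sigma_{2,r},\ \mathrm{id})$. Thus the sum of $\sum3^\nu b_\nu$ over $i$ is a quadratic form
$$Q(S)=\sum_{\{x,x'\}\subset S}c_{xx'}$$
with integer coefficients. Each $x\in X$ belongs to at most $2T$ pairs with nonzero coefficient, and $\sum_{x'}c_{xx'}=0$.

Call $x$ *faulty* if some $c_{xx'}\ne0$. Each $b_\nu$ contributes $0$ or $\pm3^\nu$ to a given coefficient, so different terms cannot cancel. Therefore, wherever two compared permutations disagree, there is a faulty position.

Choose a maximal matching $\mathcal M$ among the pairs with negative coefficient. Every faulty position belongs to a negative pair, so the number of faulty positions is $O(|\mathcal M|)$. Include each position in $S$ with probability $1/3$, making one common choice for each matched pair and independent choices otherwise. Then $\mathbf E\,Q(S)\le-\frac29|\mathcal M|$. By (3.3) and (3.4), there are only $O(n/M)$ faulty positions.

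Define $\lambda$ and $\rho$ on the two sets of free generators by the permutations $\sigma_{1,s}$. All compared permutations agree outside $O(n/M)$ points. By induction on $|\omega|$, each $\sigma_{a,\omega}$ agrees outside $O(n/M)$ points with the value of $\omega$ in these actions. This gives (a) for large $M$.

For (b), let $Z_0$ be the set of $i$ that are faulty in none of the tracks. Given $Z$, put
$$\phi=\mathbf 1_{Z\cap Z_0}-\frac{|Z\cap Z_0|}{|Z_0|}\mathbf 1_{Z_0}.$$
This function has mean zero and values in $[-1,1]$. It is within $O(M^{-1/2})$ of $\mathbf 1_Z-\mu(Z)$ in norm.

Include the positions $(i,a,0)$ in $S$ independently, with probabilities $(1+\phi(i))/3$. All faulty positions have probability $1/3$, so $\mathbf E\,Q(S)=0$. Apply Jensen's inequality to the squares in (3.3) and use (3.4). For both actions, uniformly in $Z$, we obtain
$$\|P^\ell\mathbf 1_Z-\mu(Z)\|\le\sqrt{\theta/2}+O(M^{-1/2})+o(1).$$
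This gives (b) for large $M$ and $n$. ∎

## 4. From counter machines to finite quotients

**4.1. Proposition.** *Given $e$, one can compute a finite presentation of a group $\Lambda_e$ with property (T) that has arbitrarily large finite quotients if and only if $W_e$ is infinite.*

We first construct a ring with the analogous property.

**4.2. An arithmetical orbit.** Fix a counter machine ([Min]) which, on input $e$, runs forever and enters a distinguished state once for each new element of $W_e$. Following Conway [Con], assign distinct primes to its states and counters, and let $b$ be their product. Encode a configuration by the prime of its state, times the primes of the counters raised to their contents.

One step multiplies the code $t$ by a fraction that depends only on $t\bmod b$, and whose denominator divides both $b$ and $t$. At each step, multiply also by a fixed prime greater than $2b$. This does not affect the simulation. We obtain integers $a_0,\dots,a_{b-1}\ge2b$ such that the step is
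$$\Gamma(t)=a_rt/b\qquad\text{for }t\equiv r\pmod b.$$
For residues that encode no configuration, take $a_r=2b$. Then $\Gamma$ maps all nonnegative integers to integers.

Let $t_0\ge1$ encode the initial configuration, and put $t_{j+1}=\Gamma(t_j)\ge2t_j$. Call an integer *marked* if the prime of the distinguished state divides it. Put $B=2b\prod a_r$. Of the numbers $b,a_r,B,t_0$, only $t_0$ depends on $e$.

Call a prime $p>B+t_0$ *admissible* if the largest $t_j<p$ is marked. By Bertrand's postulate, every interval $(t_j,t_{j+1}]$ contains a prime. So there are infinitely many admissible primes exactly when $W_e$ is infinite.

**4.3. A ring.** Let $\mathcal O$ be the associative unital ring generated by

- an inverse of the integer $(B+t_0)!$;
- invertible elements $x,y,y_0,\dots,y_{b-1}$;
- elements $z,z',o,f$;
- orthogonal idempotents $\chi_j$, $j\in\mathbf Z/B$, with sum 1,

subject to the relations below. Write $\pi=1-zz'$. Let $\chi^{(r)}$ be the sum of the $\chi_j$ with $j\equiv\Gamma(r)\pmod{a_r}$, and $\chi^*$ the sum of those with marked $j$. The relations are
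$$zz'=z'z,\qquad z\pi=z'\pi=0,\qquad zx=x(z+1),\tag{4.1}$$
$$yx=x^2y,\qquad y_rx^b=x^{a_r}y_r,\qquad y\pi=y_r\pi=\pi,\tag{4.2}$$
$$\chi_j=\mathbf 1_{j=0}\,\pi+x\chi_{j-1}x^{-1}(1-\pi),\tag{4.3}$$
$$o=x^{t_0}\pi x^{-t_0}+\sum_ry_r\,o\,y_r^{-1}\chi^{(r)}(1-\pi),\tag{4.4}$$
$$f=\chi^*o+xfx^{-1}(1-o)(1-\pi),\tag{4.5}$$
$$fx^{-1}\pi=x^{-1}\pi.\tag{4.6}$$

For a prime $p>B+t_0$, define the *standard operators* on the $\mathbf F_p$-space with basis $v_0,\dots,v_{p-1}$. With indices taken modulo $p$, put
$$xv_t=v_{t+1},\qquad yv_t=v_{2t},\qquad y_rv_t=v_{a_rt/b},\qquad zv_t=tv_t.$$
Put $z'v_0=0$ and $z'v_t=t^{-1}v_t$ for $t\ne0$. The remaining generators are diagonal, with entries 0 or 1. For $0\le t<p$, the entry at $v_t$ is 1 in the following cases:

- for $\chi_j$, when $t\equiv j\pmod B$;
- for $o$, when $t$ belongs to the orbit $\{t_j\}$;
- for $f$, when the largest orbit point $\le t$ exists and is marked.

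These operators satisfy (4.1)–(4.5). To check (4.4), note that a positive $t$ is congruent to $\Gamma(r)$ modulo $a_r$ exactly when $t=\Gamma(t')$ for some positive $t'\equiv r\pmod b$. In that case $t'<t$ and $y_r^{-1}v_t=v_{t'}$. Moreover, $t$ has at most one predecessor in the orbit.

Relation (4.6) holds exactly when $p$ is admissible. In that case we get a surjection $\mathcal O\to\mathrm{Mat}_p(\mathbf F_p)$, since $x$ and $\pi$ generate all matrix units.

**4.4. Lemma.** *Every finite $\mathcal O$-module is a sum of homomorphic images of the standard modules for admissible primes.*

**Proof.** We may assume that the module $M$ is a nonzero $p$-group. Then $p>B+t_0$. By (4.1), $\pi$ is an idempotent commuting with $z$ and $z'$.

For $v\in\pi M$ put $v_t=x^tv$. Then $zv_t=tv_t$ and $yv_t=v_{2t}$. For large $j$ we have
$$(1-\pi)v_p=(z')^jz^jv_p=p^j(z')^jv_p=0.$$
So $v_p\in\pi M$. It follows that $pv_p=zv_p=0$ and $v_{2p}=yv_p=v_p$. As $x$ is invertible, $pv=0$ and $v_p=v$. For $0<t<p$ we have $t\pi v_t=\pi zv_t=0$, so $\pi v_t=0$ and $z'v_t=t^{-1}v_t$.

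By (4.2), the $y_r$ act on the $v_t$ by the standard formulas. Induction on $t$ in (4.3), (4.4) and (4.5) shows the same for the $\chi_j$, $o$ and $f$, in that order. Then (4.6) forces $v=0$ unless $p$ is admissible.

It remains to show that $\pi M$ generates $M$. On the quotient by the submodule that it generates, $\pi$ acts as zero. There $x$ has finite order $d$ and is conjugate to $x^2$, so $d$ is odd. Relation (4.3) becomes $\chi_j=x\chi_{j-1}x^{-1}$, whence $\chi_{j+d}=\chi_j$. Since $B$ is even, these two idempotents are orthogonal. So every $\chi_j$ acts as zero. Their sum is 1, and the quotient is zero. ∎

**4.5. Proof of Proposition 4.1.** The Steinberg group $\mathrm{St}_5(\mathcal O)$ has generators $s_{ij}(a)$, for $a\in\mathcal O$ and $1\le i\ne j\le5$. They are additive in $a$, and satisfy
$$[s_{ij}(a),s_{jl}(a')]=s_{il}(aa')\quad(i\ne l),\qquad[s_{ij}(a),s_{i'j'}(a')]=1\quad(j\ne i',\ i\ne j').$$
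We use three known facts about $\mathrm{St}_5$ of an associative unital ring.

- If the ring is finitely generated, the group has property (T) ([ErJa]).
- If the ring is finitely presented, so is the group ([KrMc], Theorem 3).
- If the ring is finite, so is the group (a consequence of stability for $K_2$; see [vdK] and [Ye], sec. 9.1).

The commutator relations also show the following. For any normal subgroup, the set of $a$ such that $s_{ij}(a)$ belongs to it is a two-sided ideal, independent of $(i,j)$.

Put $\Lambda_e=\mathrm{St}_5(\mathcal O)$. The number of generators of $\mathcal O$ does not depend on $e$. Fix once and for all a finite presentation of $\mathrm{St}_5$ of the free ring on these generators. By the preceding observation, adding the relators $s_{12}(a)$ for the defining relators $a$ of $\mathcal O$ gives a presentation of $\Lambda_e$. The Steinberg relations express these elements effectively through the fixed generators.

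If $W_e$ is infinite, then $\Lambda_e$ maps onto $\mathrm{SL}_{5p}(\mathbf F_p)$ for infinitely many primes $p$.

If $W_e$ is finite, let $I_0$ be the common annihilator of the finitely many admissible standard modules. The ring $\mathcal O/I_0$ is finite. Take a homomorphism from $\Lambda_e$ to a finite group, and let $I$ be the ideal attached to its kernel. The additive group $\mathcal O/I$ embeds in that finite group through $s_{12}$. By Lemma 4.4, $I_0$ annihilates $\mathcal O/I$, that is, $I_0\subset I$. So the homomorphism factors through the fixed finite group $\mathrm{St}_5(\mathcal O/I_0)$. ∎

**4.6. Proof of Theorem 1.2.** Given $e$, compute the presentation of $\Lambda_e$, the identity (3.1), the number $\zeta$ of Proposition 3.2, and the function $g$ of Proposition 3.3. Apply Theorem 2.2 with $v_-=-\theta/2$ and $v_+=-\theta/4$.

If $W_e$ is infinite, then $\Lambda_e$ has finite quotients of arbitrarily large orders. Every sufficiently large such order is a good length, by 3.3(i) and 2.2.

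If a sufficiently large length $n$ is not bad, then 2.2, 3.3(ii) and 3.2 give a finite quotient of $\Lambda_e$ of order at least $n/2$. When $W_e$ is finite, this is possible for only finitely many $n$. ∎
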